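\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{Itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Def}[1]{\textbf{#1}}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{Coordinate Projections of Generalized Permutahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
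\keywords{generalized permutahedra, fiber polytopes, Baues posets, flag matroids, nestohedra}

\begin{document}

\begin{abstract}
We prove that every subdivision induced by a coordinate projection of a
generalized permutahedron is coherent. Among linear projections with fibers of
dimension at least two, only coordinate projections have this property for all
generalized permutahedra. We compute the submodular function and the normal fan
of the fiber polytope, and we show that simple polytopes and nestohedra are
preserved. This extends the theorems of Black and Sanyal on underlying flag
polymatroids to all submodular functions and to projections of any dimension,
and it answers their question on monotone paths on base polytopes. Finally, we
determine the flag matroids for which their description by monotone path
polytopes remains valid.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

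Matroids and polymatroids are often best understood through their polytopes. A
submodular function $f:2^E\to\R$ with $f(\emptyset)=0$ has the base polytope
\[
 B_f \ = \ \{ z\in\R^E : z(E)=f(E),\ z(X)\le f(X) \text{ for all } X\subseteq E\}\,,
\]
where $z(X)=\sum_{i\in X}z_i$. These polytopes are the generalized
permutahedra~\cite{Edmonds,Postnikov}. A monotone submodular function $h$ is a
polymatroid, and it also has an independence polytope $P_h$, which consists of
the nonnegative vectors lying below a point of $B_h$.

Black and Sanyal~\cite{BlackSanyal} studied monotone paths on $P_h$ with respect
to the coordinate sum $\one$. They proved that all cellular strings are
coherent, that the monotone path polytope is the base polytope of
$2h(E)h-h^2$, and that it is normally equivalent to a nestohedron. For a matroid
it is normally equivalent to the polytope of the underlying flag matroid. These
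are Theorem~3.1 and Theorems~1--3 of their paper.

Adding a slack coordinate turns $P_h$ into a base polytope, on which $\one$
becomes a coordinate function up to sign and a constant. Thus their theorems
concern the projection of a special base polytope to one particular coordinate.
Our goal is to treat all base polytopes and to determine exactly which
projections are allowed.

\subsection*{Coherence}
A linear projection $\pi:P\to Q$ of polytopes gives rise to the Baues poset of
$\pi$-induced subdivisions, which are the cellular strings when $\dim Q=1$. The
coherent subdivisions form the face lattice of the fiber polytope
$\Sigma_\pi(P)$ of Billera--Sturmfels~\cite{BSt}. The pair $(P,\pi)$ is
\Def{all-coherent} if there are no other subdivisions.

Throughout, $E=T\sqcup S$ with $T\neq\emptyset$. We write $\pi_S:\R^E\to\R^S$
for the coordinate projection and $\Sigma_S$ for $\Sigma_{\pi_S}$.

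\begin{Itheorem}\label{I:coherent}
Let $B\subset\R^E$ be a generalized permutahedron. Every $\pi_S$-induced
subdivision of $\pi_S(B)$ is coherent. Hence the Baues poset of $(B,\pi_S)$ is
the face lattice of $\Sigma_S(B)$.
\end{Itheorem}

A fine subdivision selects a vertex in every fiber, subject only to local
compatibility. The theorem says that a single linear order on $T$ makes the
greedy algorithm return all of these vertices. The case $|S|=1$ was left open
in~\cite[Section~8]{BlackSanyal}, even for monotone paths.

All-coherence is a strong property. The proper part of a Baues poset is homotopy
equivalent to a sphere if $\dim Q=1$~\cite{BKS}, but already for $\dim Q=2$ it
can be disconnected~\cite{RZ}. Edman, Jiradilok, Liu, and
McConville~\cite{EJLM} ask which projections are all-coherent, and they give the
answer for zonotopes with a generic linear function. Projections of cubes to the
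plane are treated in~\cite{ER} and projections between cyclic polytopes
in~\cite{ADRS}.

Theorem~\ref{I:coherent} cannot be extended to further projections. For
$X\subseteq E$, let $H_X\subseteq\R^E$ be the space of vectors that are
supported on $X$ and have coordinate sum zero.

\begin{Itheorem}\label{I:class}
Let $\pi:\R^E\to\R^d$ be linear and assume that $K=\ker\pi\cap H_E$ has
dimension at least two. The following are equivalent.
\begin{enumerate}
\item[(a)] $(B,\pi)$ is all-coherent for every generalized permutahedron
$B\subset\R^E$.
\item[(b)] $\Sigma_\pi(B)$ is a generalized permutahedron for every generalized
permutahedron $B\subset\R^E$.
\item[(c)] $K=H_T$ for some $T\subseteq E$.
\end{enumerate}
If they fail, then the graphical zonotope of some cycle has an incoherent fine
subdivision.
\end{Itheorem}

Condition (c) says that $\pi$ has the same fibers as $\pi_{E\setminus T}$ on
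every generalized permutahedron. For $\dim K\le1$, statement (a) holds for
elementary reasons, so the classification is complete.

\subsection*{Fiber polytopes and nestohedra}
Let $A\subseteq E$ and let $i,j\notin A$ be distinct. We call $(A;i,j)$ a
\Def{wall} of $f$ if $f(A\cup i)+f(A\cup j)>f(A)+f(A\cup\{i,j\})$. The walls
determine the normal fan of $B_f$.

\begin{Itheorem}\label{I:function}
Let $f:2^E\to\R$ be submodular and $Q=\pi_S(B_f)$. Then $\Sigma_S(B_f)$ is the
base polytope of
\[
 \hf(A) \ = \ \int_Q \ \min_{Z\subseteq S}\bigl(f(A\cup Z)-y(Z)\bigr)\,dy
 \qquad (A\subseteq T)\,.
\]
A triple $(A;i,j)$ is a wall of $\hf$ if and only if $i$ and $j$ lie in the same
component of the minor of $f$ obtained by contracting $A$ and restricting to
$S\cup\{i,j\}$.
\end{Itheorem}

For $|S|=1$ the integral has a closed form (Corollary~\ref{cor:one}), which was
also asked for in~\cite[Section~8]{BlackSanyal}. In that case the fibers are the
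sections of a generalized polymatroid~\cite{FT}. Sums of such sections were
related to flag matroids by Fujishige and Hirai~\cite{FH}; see also~\cite{BLS}.

\begin{Itheorem}\label{I:simple}
Let $B=B_f\subset\R^E$ be a generalized permutahedron.
\begin{enumerate}
\item[(i)] If $B$ is simple, then so is $\Sigma_S(B)$.
\item[(ii)] If $B$ is normally equivalent to the nestohedron for a building set
$\cB$, then $\Sigma_S(B)$ is normally equivalent to the nestohedron for
$\{I\cap T: I\in\cB\}$.
\item[(iii)] Suppose that for some $s\in S$ the coordinate $z_s$ has a unique
maximizer $v$ on $B$. Then $h(A)=f(A)-v(A)$ is a polymatroid on $T$, and
$\Sigma_S(B)$ is normally equivalent to the nestohedron for
$\{T\setminus F: F \text{ flat of } h\}$. In particular, it is simple.
\end{enumerate}
\end{Itheorem}

Part (iii) with $|S|=1$ is Theorem~3 of~\cite{BlackSanyal}, which is proved
there by means of pivot rule polytopes. Micha{\l}ek, Monin, and Wang~\cite{MMW}
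obtain a statement like (i) for monotone path polytopes of simple polytopes.
They assume that the linear function is nonconstant on all edges and that its
Bia{\l}ynicki-Birula partition is a stratification. Neither assumption is needed
here. Some hypothesis is necessary for simplicity, because
$\Sigma_{\{s\}}(B'\times[e_s,e_t])$ is normally equivalent to $B'$. We do not
give a classification of all simple fiber polytopes.

\subsection*{General flag matroids}
Let $\cM=(M_1,\dots,M_m)$, $m\ge2$, be a flag matroid on $E$ with rank functions
$r_1,\dots,r_m$ and ranks $k_1<\dots<k_m$. Set
\[
 \Delta(\cM)=B_{r_1}+\dots+B_{r_m} \qquad\text{and}\qquad
 P(\cM)=\conv(B_{r_1}\cup\dots\cup B_{r_m})\,.
\]
If all $M_i$ are truncations of $M_m$, then the monotone path polytope of
$P(\cM)$ is normally equivalent to the flag matroid polytope
$\Delta(\cM)$~\cite[Theorem~5.3]{BlackSanyal}. Black and Sanyal suggest that
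this should generalize to all flag matroids. For the polytope $P(\cM)$ the
exact answer is as follows.

\begin{Itheorem}\label{I:flag}
The polytopes $\Sigma_\one(P(\cM))$ and $\Delta(\cM)$ are normally equivalent if
and only if $r_i(A)$ is a concave function of $k_i$ for every $A\subseteq E$.
For consecutive ranks this happens if and only if $\cM$ is the sequence of Higgs
lifts from $M_1$ to $M_m$, and then $(P(\cM),\one)$ is all-coherent.
\end{Itheorem}

\subsection*{Organization of the paper}
Section~\ref{sec:background} collects what we need about base polytopes and
fiber polytopes. Theorem~\ref{I:coherent} is proved in
Section~\ref{sec:coherent}, and Theorems~\ref{I:function} and~\ref{I:simple} in
Section~\ref{sec:fiber}. Section~\ref{sec:general} contains the classification
of projections and Section~\ref{sec:flag} deals with flag matroids.

\section{Background}\label{sec:background}

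We write $e_X$ for the characteristic vector of $X\subseteq E$, and we call the
vectors $e_p-e_q$ with $p\ne q$ \Def{roots}. The face of a polytope $P$ on which
$\inner{w}{\cdot}$ is maximal is $P^w$. Two polytopes are \Def{normally
equivalent} if they have the same normal fan.

\subsection{Base polytopes}
Submodular functions vanish on $\emptyset$ but need not be monotone. Their base
polytopes are exactly the \Def{generalized permutahedra}, that is, the polytopes
whose edges are parallel to roots. In particular, faces of base polytopes are
base polytopes. For $X\subseteq Y\subseteq E$, the \Def{minor} $f[X,Y]$ is the
submodular function $W\mapsto f(X\cup W)-f(X)$ on $Y\setminus X$. A set $X$ is
\Def{tight} at $z\in B_f$ if $z(X)=f(X)$. A face is determined by the sets that
are tight on all of it. We use the following standard facts;
see~\cite{Edmonds} and~\cite[Sections~2 and~3]{Fujishige}.

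\begin{enumerate}
\item[(B1)] Every set is tight at some point of $B_f$. The sets that are tight
at a given point are closed under union and intersection.
\item[(B2)] For a chain $\emptyset=X_0\subseteq\dots\subseteq X_m=E$, the points
at which all $X_l$ are tight form the face $\prod_l B_{f[X_{l-1},X_l]}$. This
face is $B_f^w$ for every $w=\mu e_E+\sum_{l<m}\lambda_le_{X_l}$ with
$\lambda_l>0$. Every $w$ has this form, with the $X_l$ its upper level sets.
\item[(B3)] A set $X$ is a \Def{separator} if $f(X)+f(E\setminus X)=f(E)$.
Equivalently, $X$ is tight on all of $B_f$, or at one relative interior point.
In that case $f(W)=f(W\cap X)+f(W\setminus X)$ for all $W$. The separators are
the unions of blocks of a partition of $E$ into \Def{components} $C$, and the
linear space parallel to $B_f$ is $\bigoplus_C H_C$.
\item[(B4)] Suppose two linear orders on $E$ differ by swapping adjacent
elements $i,j$ that follow the initial segment $A$. They give different vertices
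under the greedy algorithm if and only if $(A;i,j)$ is a wall. Hence two base
polytopes are normally equivalent if and only if they have the same walls;
cf.~\cite{MPSSW}.
\end{enumerate}

Note that $(A;i,j)$ is a wall if and only if $f[A,A\cup\{i,j\}]$ has a single
component. By (B2) and (B3), the components of all minors depend only on the
normal fan of $B_f$. The next lemma is a familiar form of the exchange property.

\begin{lemma}\label{lem:conformal}
Let $F$ be a generalized permutahedron and $z,z'\in F$. Then $z-z'$ is a
nonnegative combination of roots $e_p-e_q$ such that $z_p>z'_p$, $z_q<z'_q$, and
$z'+\varepsilon(e_p-e_q)\in F$ for small $\varepsilon>0$.
\end{lemma}
\begin{proof}
Let $G$ be the smallest face containing $z'$. The cone $C$ of feasible
directions at $z'$ is the sum of the linear space parallel to $G$ and the cone
of feasible directions at a vertex of $G$. Both are generated by edge
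directions, so $C$ is generated by roots. Write
$z-z'=\sum\lambda_{pq}(e_p-e_q)$ with roots in $C$, $\lambda_{pq}\ge0$, and
$\sum\lambda_{pq}$ minimal. If $\lambda_{pr},\lambda_{rq}>0$, then
$(e_p-e_r)+(e_r-e_q)$ is zero or a root in $C$, and using it lowers
$\sum\lambda_{pq}$. Hence no index occurs with both signs.
\end{proof}

A \Def{building set} is a family $\cB\subseteq 2^E$ that contains the union of
any two intersecting members. Its \Def{nestohedron} is the Minkowski sum of the
simplices $\Delta_I=\conv\{e_i:i\in I\}$ over the nonempty $I\in\cB$. Nestohedra
are simple~\cite{Postnikov,FS}. For a polymatroid $h$, the \Def{closure} of $A$
is $\overline A=\{i:h(A\cup i)=h(A)\}$, and $A$ is a \Def{flat} if
$A=\overline A$. Flats are closed under intersection, so their complements form
a building set.

\subsection{Fiber polytopes}
We follow~\cite{BSt} and~\cite[Lecture~9]{Ziegler}. Let $\pi$ be linear, let $P$
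be a polytope, and put $Q=\pi(P)$ and $P_y=P\cap\pi^{-1}(y)$. A
\Def{$\pi$-induced subdivision} is a set $\cF$ of nonempty faces of $P$, its
\Def{cells}, such that the images $\pi(F)$ are distinct and form a polytopal
complex with support $Q$, and
\begin{equation}\label{eqn:compatible}
 F \ = \ F'\cap\pi^{-1}(\pi(F)) \qquad\text{whenever } F,F'\in\cF
 \text{ and } \pi(F)\subseteq\pi(F')\,.
\end{equation}
The \Def{Baues poset} is the set of these subdivisions, ordered by refinement.

For $y\in Q$, the face $\cF_y:=F\cap P_y$ of $P_y$ is the same for all cells $F$
with $y\in\pi(F)$. If $y$ lies in the relative interior of $\pi(F)$, then
$\cF_y$ meets the relative interior of $F$. Thus the faces $\cF_y$ determine
$\cF$. The subdivision is \Def{trivial} if $P\in\cF$ and \Def{fine} if every
$\cF_y$ is a point. For $\dim Q=1$, the fine subdivisions are the monotone
paths. The subdivision is \Def{coherent} if there is a $w$ with $\cF_y=P_y^w$
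for all $y$. Every $w$ defines a coherent subdivision, whose cells are the faces
$P^{w+\pi^*u}$, where $u$ ranges over all linear functions on the target of
$\pi$.

The \Def{fiber polytope} is the Minkowski integral
$\Sigma_\pi(P)=\int_QP_y\,dy$, taken with respect to Lebesgue measure on the
affine hull of $Q$, or a unit mass if $Q$ is a point. Other normalizations only
rescale it. Its support function is the integral of the support functions of the
fibers, and its dimension is $\dim P-\dim Q$. Two vectors select the same face
of $\Sigma_\pi(P)$ if and only if they define the same coherent subdivision. In
this way the face lattice is identified with the poset of coherent
subdivisions~\cite{BSt}.

\section{Induced Subdivisions on Base Polytopes}\label{sec:coherent}

Fix a submodular function $f$ on $E=T\sqcup S$ and let $B=B_f$, $\pi=\pi_S$, and
$Q=\pi(B)$. We write points as $z=(x,y)\in\R^T\times\R^S$. We regard the fibers
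$B_y$ and the fiber polytope as subsets of $\R^T$ when convenient. It is well
known that the fibers are base polytopes.

\begin{lemma}\label{lem:fiber}
For $y\in Q$, the fiber $B_y$ is the base polytope of the submodular function
\[
 f_y(A) \ := \ \min_{Z\subseteq S}\bigl(f(A\cup Z)-y(Z)\bigr)\qquad(A\subseteq T)\,.
\]
\end{lemma}
\begin{proof}
If $Z,Z'$ are minimizers for $A,A'$, then using $Z\cup Z'$ for $A\cup A'$ and
$Z\cap Z'$ for $A\cap A'$ shows submodularity. The fiber is given by
$x(A)\le f_y(A)$ and $x(T)=f(E)-y(S)$. As it is nonempty, $f_y(\emptyset)=0$ and
$f_y(T)=f(E)-y(S)$.
\end{proof}

Let $\cF$ be a $\pi$-induced subdivision. We say that $A\subseteq T$ is
\Def{attained} at $y$ if $x(A)=f_y(A)$ for some point of $\cF_y$, and
\Def{forced} at $y$ if this holds for all points of $\cF_y$. Observe that
$x(A)=f_y(A)$ if and only if some set $A\cup Z$ with $Z\subseteq S$ is tight at
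$(x,y)$.

The weight for $\cF$ will come from a maximal chain of sets that are forced on
all of $Q$. To find such sets, we first show that it suffices to test $A$ on the
polytope
\[
 D_A \ := \ B_{f[A,A\cup S]} \ \subset \ \R^S\,.
\]
By (B2), $D_A$ is the image of the face of $B$ on which $A$ and $A\cup S$ are
tight. Therefore $D_A\subseteq Q$, and $f_y(A)=f(A)$ for $y\in D_A$. The
reduction rests on a monotonicity property of induced subdivisions.

\begin{lemma}\label{lem:transport}
Let $y,y'\in Q$ and $X\subseteq E$. Suppose that $y'_a\ge y_a$ for
$a\in S\cap X$ and $y'_a\le y_a$ for $a\in S\setminus X$.
\begin{enumerate}
\item[(i)] For every $z\in\cF_y$ there is $z'\in\cF_{y'}$ with $z(X)\le z'(X)$.
\item[(ii)] For every $z'\in\cF_{y'}$ there is $z\in\cF_y$ with $z(X)\le z'(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (ii) is part (i) for $y',y$ and $E\setminus X$. For (i), cut the segment
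$[y,y']$ into pieces that each lie in the image of one cell. The hypothesis
passes to the pieces, so we may assume that $y,y'\in\pi(F)$ for a cell $F$.

Let $z'$ be the point of $\cF_{y'}=F\cap B_{y'}$ nearest to $z$, and decompose
$z-z'$ as in Lemma~\ref{lem:conformal}. Let $e_p-e_q$ be a root in the
decomposition. If $p,q\in T$, then $z'+\varepsilon(e_p-e_q)$ lies in $\cF_{y'}$
and is nearer to $z$, which is impossible. If $p\in S$, then $y_p>y'_p$ and
hence $p\notin X$. If $q\in S$, then $y_q<y'_q$ and hence $q\in X$. In both
cases $(e_p-e_q)(X)\le0$. Summing gives $z(X)\le z'(X)$.
\end{proof}

\begin{prop}\label{prop:test}
If $A\subseteq T$ is attained at every point of $D_A$, then it is attained at
every point of $Q$. The same holds for forced sets.
\end{prop}
\begin{proof}
We use the nearest point argument familiar from submodular function
minimization~\cite{Fujishige}. Given $y'\in Q$, let $y$ be the point of $D_A$
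nearest to $y'$ and put $Z=\{a\in S:y'_a>y_a\}$. The point $y$ maximizes the
linear function $y'-y$ on $D_A$, so (B2) gives $y(Z)=f(A\cup Z)-f(A)$. Hence
$X=A\cup Z$ is tight at every point $(x,y)\in B$ with $x(A)=f_y(A)=f(A)$.

If $A$ is attained at $y$, then Lemma~\ref{lem:transport}(i) yields a point of
$\cF_{y'}$ at which $X$ is tight. If $A$ is forced at $y$, then
Lemma~\ref{lem:transport}(ii) shows that $X$ is tight on all of $\cF_{y'}$.
\end{proof}

Next we produce a first forced set, by looking at a cell over the bottom face of
$Q$.

\begin{prop}\label{prop:exists}
If $\cF$ is not trivial, then there is a set $\emptyset\ne A\subsetneq T$ that
is forced at every point of $D_A$.
\end{prop}
\begin{proof}
The polytope $D_T$ is the face of $Q$ on which $y(S)$ is minimal, and its
preimage in $B$ is $B_{f[\emptyset,T]}\times D_T$. Choose $y^0$ in the relative
interior of $D_T$ and a cell $F$ with $y^0\in\pi(F)$ and $\dim\pi(F)=\dim Q$.
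Then $F$ meets $B_{f[\emptyset,T]}\times D_T$ in a face that contains a point
over $y^0$. The second factor of this face must be $D_T$, and so
\begin{equation}\label{eqn:bottom}
 D_T \ \subseteq \ \pi(F)\,.
\end{equation}

If $Y\cap T\in\{\emptyset,T\}$, then $z(Y)$ is an affine function of $\pi(z)$ on
$B$. Since $\pi(F)$ affinely spans $Q$, such a set $Y$ is tight on $F$ only if
it is tight on $B$. As $F\ne B$, there is thus a set $X$ that is tight on $F$
and has $X\cap T\notin\{\emptyset,T\}$. Choose $X$ inclusion-maximal with these
properties, and put $A=X\cap T$ and $Z=X\cap S$.

By (B2), $F=F'\times F''$ for faces $F'$ of $B_{f[\emptyset,X]}$ and $F''$ of
$B_{f[X,E]}$. If $W\ne\emptyset$ is tight on $F''$, then $X\cup W$ is tight on
$F$. By maximality it contains $T$, so it is tight on $B$, and $W$ is tight on
all of $B_{f[X,E]}$. This shows that
\begin{equation}\label{eqn:top}
 F'' \ = \ B_{f[X,E]}\,.
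\end{equation}

Let $z\in F$ lie over $y^0$. Both $X$ and $T$ are tight at $z$, and hence so are
$A$ and $T\cup Z$. Thus $Z$ is tight at the relative interior point $y^0$ of
$D_T=B_{f[T,E]}$. By (B3), $S\setminus Z$ is also tight at $y^0$, which means
that $E\setminus Z$ is tight at $z$. We obtain
\[
 f(A\cup Z)+f(E\setminus Z) \ = \ z(A)+z(E) \ = \ f(A)+f(E)\,.
\]
So $Z$ is a separator of $f[A,E]$, and therefore of its minors $f[A,A\cup S]$
and $f[T,E]$. By (B3), these two minors have the same restriction to $Z$, namely
$f[A,X]$. Hence $D_A$ and $D_T$ are both products with the factor
$B_{f[A,X]}\subset\R^Z$.

Now let $y\in D_A$. Then $y|_Z\in B_{f[A,X]}$, and in particular
$y(Z)=f(X)-f(A)$. Pick $\bar z\in B$ over $y$ at which $A$ is tight. Then $X$ is
tight at $\bar z$, so $\bar z|_{E\setminus X}\in F''$ by~\eqref{eqn:top}.
Moreover, $y|_Z$ extends to a point of $D_T$, so by~\eqref{eqn:bottom} there is
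$z'\in F'$ with $z'|_Z=y|_Z$. The point $(z',\bar z|_{E\setminus X})$ lies in
$F$ and projects to $y$. Consequently $\cF_y=F\cap B_y$, and all points of this
face satisfy $x(A)=f(X)-y(Z)=f(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{I:coherent}]
Among the sets that are forced at every point of $Q$, choose a maximal chain
$\emptyset=A_0\subset A_1\subset\dots\subset A_m=T$. Put
$w=e_{A_1}+\dots+e_{A_m}$. By (B2), $\cF_y$ is a face of
\[
 B_y^w \ = \ \prod_{l=1}^m B_{f_y[A_{l-1},A_l]}\,.
\]
We will show that $\cF_y=B_y^w$ for all $y$.

Fix $l$ and let $g=f[A_{l-1},A_l\cup S]$. Let $G=G'\times B_g\times G''$ be the
face of $B$ on which $A_{l-1}$ and $A_l\cup S$ are tight. For $y\in\pi(G)$ we
have $f_y(A_{l-1})=f(A_{l-1})$ and $f_y(A_l)=f(A_l\cup S)-y(S)$. Both sets are
forced, so $\cF_y\subseteq G$. Hence every cell whose image has a relative
interior point in $\pi(G)$ lies in $G$, and the cells contained in $G$ form a
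$\pi$-induced subdivision of $\pi(G)$. Each of them is a product of faces of
$G'$, $B_g$, and $G''$. Since $\pi$ depends only on the middle factor,
condition~\eqref{eqn:compatible} shows that the outer factors agree for incident
cells. As $\pi(G)$ is connected, they agree for all cells. The middle factors
therefore form a $\pi_S$-induced subdivision $\cG$ for $B_g$, and there are
faces $F'\subseteq G'$ and $F''\subseteq G''$ with
\[
 \cF_y \ = \ F'\times\cG_y\times F'' \qquad\text{for all } y\in\pi(G)\,.
\]

Let $C\subseteq A_l\setminus A_{l-1}$ and $A=A_{l-1}\cup C$. Then
$g[C,C\cup S]=f[A,A\cup S]$, so the test polytope of $C$ with respect to $g$ is
$D_A$. On $G$, the equation $x(C)=g(C)$ is equivalent to $x(A)=f(A)$. Thus $C$
is attained or forced for $\cG$ at a point of $D_A$ exactly when $A$ is attained
or forced for $\cF$ there.

If $\cG$ were not trivial, then Proposition~\ref{prop:exists} for $\cG$ and
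Proposition~\ref{prop:test} for $\cF$ would give a set strictly between
$A_{l-1}$ and $A_l$ that is forced on all of $Q$. This contradicts maximality.
So $\cG$ is trivial, and by (B1) every $C$ is attained for $\cG$ at every point.
Proposition~\ref{prop:test} now shows that every $A$ with
$A_{l-1}\subseteq A\subseteq A_l$ is attained at every $y\in Q$.

Finally, fix $y\in Q$ and let $\Phi$ be the factor of $\cF_y$ in
$B_{f_y[A_{l-1},A_l]}$. We have just seen that every subset of
$A_l\setminus A_{l-1}$ is tight at some point of $\Phi$. If $C$ is tight on all
of $\Phi$, then $C$ and its complement in $A_l\setminus A_{l-1}$ are tight at a
common point, and $C$ is a separator. Hence $\Phi$ is not a proper face. As $l$
was arbitrary, $\cF_y=B_y^w$.
\end{proof}

\section{Fiber Polytopes and Nestohedra}\label{sec:fiber}

We keep the notation of the previous section and put $\hf=\int_Qf_y\,dy$. This
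function is submodular, and the components of its minors can be read off from
$f$.

\begin{prop}\label{prop:components}
Let $A,W\subseteq T$ be disjoint and let $g=f[A,A\cup W\cup S]$. The components
of $\hf[A,A\cup W]$ are the nonempty intersections of $W$ with the components of
$g$.
\end{prop}
\begin{proof}
For $I\subseteq W$ and $y\in Q$ let
\[
 d_y(I) \ = \ f_y(A\cup I)+f_y(A\cup(W\setminus I))-f_y(A)-f_y(A\cup W)\,.
\]
This is nonnegative and continuous in $y$. Hence $I$ is a separator of
$\hf[A,A\cup W]$ if and only if $d_y(I)=0$ for all $y\in Q$. For $J\subseteq W$
we have
\begin{equation}\label{eqn:minor}
 f_y(A\cup J) \ = \ f(A)+\min_{Z\subseteq S}\bigl(g(J\cup Z)-y(Z)\bigr)\,.
\end{equation}
If $I=X\cap W$ for a separator $X$ of $g$, then by (B3) the minimum is the sum
of a function of $J\cap I$ and a function of $J\setminus I$. So $d_y(I)=0$ for
all $y$.

Otherwise, some component of $g$ contains elements $i\in I$ and
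$j\in W\setminus I$. Let $y$ be the image of a relative interior point of $B_g$.
Then $y\in Q$ by (B2), and the fiber of $B_g$ over $y$ contains a segment
parallel to $e_i-e_j$. By Lemma~\ref{lem:fiber} and~\eqref{eqn:minor}, this
fiber is the base polytope of $f_y[A,A\cup W]$. Thus $I$ is not a separator of
that function, and $d_y(I)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{I:function}]
By (B2), the value of the support function of a base polytope at a fixed $w$
depends linearly on the submodular function. Integrating over $Q$ and using
Lemma~\ref{lem:fiber} gives $\Sigma_S(B_f)=B_{\hf}$. The description of the
walls is Proposition~\ref{prop:components} for $W=\{i,j\}$.
\end{proof}

\begin{cor}\label{cor:iterate}
The normal fan of $\Sigma_S(B)$ depends only on the normal fan of $B$. If
$S=S_1\sqcup S_2$, then $\Sigma_S(B)$ is normally equivalent to
$\Sigma_{S_2}(\Sigma_{S_1}(B))$.
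\end{cor}
\begin{proof}
The first claim holds because the normal fan determines the components of all
minors. For the second, apply Proposition~\ref{prop:components} to
$\Sigma_{S_1}(B)$ with $W=S_2\cup\{i,j\}$. By Theorem~\ref{I:function}, the two
polytopes have the same walls.
\end{proof}

\begin{cor}\label{cor:one}
Let $S=\{s\}$ and suppose that $z_s$ is not constant on $B_f$. For
$A\subseteq T$ put $\delta(A)=f(A)+f(s)-f(A\cup s)$. All cellular strings of
$(B_f,z_s)$ are coherent, and
\[
 2\hf(A) \ = \ 2\delta(T)f(A)-\delta(A)^2\,.
\]
\end{cor}
\begin{proof}
Coherence is Theorem~\ref{I:coherent}. The function $\delta$ is monotone and
$Q=[f(s)-\delta(T),f(s)]$. For $y=f(s)-t$ we have
$f_y(A)=f(A)-\delta(A)+\min(\delta(A),t)$. Integrate over $0\le t\le\delta(T)$.
\end{proof}

\begin{example}[Independence polytopes]
Given a polymatroid $h$ on $T$, put $f(A)=h(A)$ and $f(A\cup s)=h(T)$ for
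$A\subseteq T$. Then $B_f=\{(x,h(T)-x(T)):x\in P_h\}$ and $\delta=h$. So
$2\hf=2h(T)h-h^2$ is the underlying flag polymatroid of~\cite{BlackSanyal},
whose normalization includes the factor $2$. The origin of $P_h$ gives the
unique maximizer of $z_s$.
\end{example}

\begin{example}[Graphical zonotopes]
Let $B$ be the sum of the segments $[e_i,e_j]$ over the edges $ij$ of a graph
$\Gamma$ on $E$. The components of $f[A,A\cup W]$ are those of the subgraph
induced on $W$. Join $i,j\in T$ by an edge if they are the ends of a path in
$\Gamma$ with all inner vertices in $S$. Then $\Sigma_S(B)$ is normally
equivalent to the zonotope of this new graph. Its acyclic orientations are
therefore in bijection with all fine $\pi_S$-induced subdivisions.
\end{example}

\begin{proof}[Proof of Theorem~\ref{I:simple}(ii) and (iii)]
For (ii), we may assume by Corollary~\ref{cor:iterate} that $B$ is the
nestohedron itself. The base polytope of $f[A,A\cup W]$ is the sum of the
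simplices $\Delta_{I\cap W}$ over those $I\in\cB$ that avoid $A$ and meet $W$.
Two distinct elements of $W$ lie in the same component if and only if they are
linked by a chain of these sets $I\cap W$, with consecutive sets intersecting.
Since $\cB$ is a building set, this means that a single $I\in\cB$ contains both
elements and avoids $A$. So $(A;i,j)$ is a wall of $\hf$ if and only if some set
$I\cap T$ contains $i,j$ and avoids $A$. The sets $I\cap T$ form a building set,
and by the same argument these are the walls of its nestohedron.

For (iii), translate $B$ so that $v=0$. By (B2), $f(X)=0$ whenever $s\in X$.
Submodularity then shows that $f$ is monotone on $E\setminus s$, so its
restriction $h$ to $T$ is a polymatroid. Let $g=f[A,A\cup S\cup\{i,j\}]$. A set
$X$ with $s\notin X$ is a separator of $g$ if and only if $g(X)=0$. Hence $i$ is
a component by itself if $i\in\overline A$, and otherwise it lies in the
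component of $s$. The same goes for $j$. Thus $(A;i,j)$ is a wall of $\hf$ if
and only if $i,j\notin\overline A$. Equivalently, the complement of some flat
contains $i,j$ and avoids $A$. These are the walls of the stated nestohedron.
\end{proof}

For part (i) we follow the edge directions of $B$ along a monotone path.

\begin{proof}[Proof of Theorem~\ref{I:simple}(i)]
By Corollary~\ref{cor:iterate} we may assume that $S=\{s\}$, and also that $z_s$
is not constant on $B$. Let $d=\dim B$. A vertex of $\Sigma_S(B)$ corresponds to
a coherent monotone path $v_0,\dots,v_k$. Let $N\subseteq\R^T$ be its normal
cone. As $\dim\Sigma_S(B)=d-1$, it suffices to describe $N$ by $d-1$
inequalities.

Each $v_l-v_{l-1}$ is a positive multiple of a root $e_s-e_{j_l}$. For $w$ in
the interior of $N$, the edges of the path lie over the maximal intervals of
linearity of the concave function $y\mapsto\max_{B_y}\inner{w}{\cdot}$. The
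slopes are $-w_{j_l}$, so $w_{j_1}<\dots<w_{j_k}$. In particular, the $j_l$ are
distinct and $N$ lies in the cone
\[
 N_0 \ = \ \{w\in\R^T: w_{j_1}\le\dots\le w_{j_k}\}\,.
\]
Put $J=\{s,j_1,\dots,j_k\}$, so that $\dim H_J=k$.

The edges leaving $v_l$ have $d$ linearly independent roots
$\rho_l^1,\dots,\rho_l^d$ as directions. The $2$-faces containing
$[v_{l-1},v_l]$ match the other edges at $v_{l-1}$ with the other edges at
$v_l$, and we match $[v_{l-1},v_l]$ with itself. Label the roots according to
these matchings. Then $\rho_l^m$ is a positive multiple of $\rho_{l-1}^m$ modulo
$\R(e_s-e_{j_l})$.

It follows that the set $M=\{m:\rho_l^m\in H_J\}$ does not depend on $l$. Let
$V_l$ be the span of $\{\rho_l^m:m\in M\}$. The spaces $V_{l-1}$ and $V_l$ both
contain $e_s-e_{j_l}$ and agree modulo this vector, so they are equal. Hence
$V_0=H_J$ and $|M|=k$.

We have $w\in N$ if and only if, for every $l$, the edge $[v_{l-1},v_l]$ lies in
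$B^{(w,\lambda)}$ for some $\lambda\in\R$. Necessarily $\lambda=w_{j_l}$. So $N$
is cut out of $N_0$ by the inequalities
\[
 \inner{(w,w_{j_l})}{\rho_l^m} \ \le \ 0
 \qquad (1\le l\le k,\ 1\le m\le d)\,.
\]
For $m\in M$, such an inequality compares two of $w_{j_1},\dots,w_{j_k}$. It
holds at an interior point of $N_0$, and hence on all of $N_0$. For $m\notin M$,
the roots $\rho_1^m,\dots,\rho_k^m$ span the same ray modulo $H_J$. Either they
are all equal and supported outside $J$, or they are all of the form
$e_a-e_{b_l}$, or all of the form $e_{b_l}-e_a$, with a fixed $a\notin J$ and
$b_l\in J$. In each case, one of the $k$ inequalities implies the others on
$N_0$. Altogether $(k-1)+(d-k)=d-1$ inequalities suffice.
\end{proof}

\section{General Projections}\label{sec:general}

Let $\pi:\R^E\to\R^d$ be linear and $K=\ker\pi\cap H_E$. We first dispose of the
case $\dim K\le1$. If $\pi$ is injective on $B$, then only the trivial
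subdivision exists. Otherwise the fibers over the relative interior of $\pi(B)$
are proper segments, and each maximal cell of a nontrivial subdivision is an
upper or a lower facet of $B$. Cells of different kinds cannot lie over a common
relative interior point of $\pi(B)$. By connectedness all maximal cells are of
the same kind, and the subdivision is coherent.

For $N\subseteq E$ write $K_N=K\cap H_N$. The next lemma reduces the remaining
cases to a question in the plane.

\begin{lemma}\label{lem:reduce}
Suppose that $\dim K\ge2$ and $K$ is not of the form $H_T$. Then there is
$N\subseteq E$ with $|N|\ge4$ and $\dim K_N=2$ such that no coordinate in $N$
vanishes identically on $K_N$.
\end{lemma}
\begin{proof}
Choose $N$ minimal such that $r=\dim K_N\ge2$ and $K_N$ is not of the form
$H_T$. By minimality, the coordinate functions $g_i\in K_N^*$, $i\in N$, are
nonzero. Since $K_N\ne H_N$, we have $|N|\ge r+2$.

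Assume that $r\ge3$. The space $K_{N\setminus i}=\ker g_i$ has dimension
$r-1\ge2$, so it equals $H_{T_i}$ for a set $T_i$ of size $r$. This set consists
of those $j$ for which $g_j$ is not parallel to $g_i$. Hence every parallel
class has $|N|-r\ge2$ elements. The $g_i$ span $K_N^*$, so there are at least
$r$ classes. This gives $r=|T_i|\ge2(r-1)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:polygon}
Let $g_1,\dots,g_n$, $n\ge4$, be nonzero vectors that span $\R^2$ and sum to
zero. They can be ordered so that the convex hull of the partial sums
$p_i=g_1+\dots+g_i$ has at least four vertices.
\end{lemma}
\begin{proof}
If the vectors lie on at least four rays, order them by angle. The $p_i$ then
trace a convex polygon with one edge for each ray. Otherwise there are exactly
three rays, and one of them contains at least two vectors. Split the vectors on
that ray into two nonempty groups with sums $u',u''$, and let $v,v'$ be the sums
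on the other two rays. List the four groups in the order $u',v,u'',v'$. The
convex hull is then the trapezoid with vertices $0$, $u'$, $u'+v$, and
$u'+v+u''$.
\end{proof}

We construct the incoherent subdivision from a coherent subdivision for a cube,
using the usual Gale duality for zonotopal tilings;
cf.~\cite[Lectures~6 and~7]{Ziegler}.

\begin{prop}\label{prop:cycle}
Let $N$ be as in Lemma~\ref{lem:reduce}. There is a cycle with vertex set $N$
whose graphical zonotope has an incoherent fine $\pi$-induced subdivision.
\end{prop}
\begin{proof}
Identify $K_N^*$ with $\R^2$ and order $N=\{1,\dots,n\}$ as in
Lemma~\ref{lem:polygon}, with indices taken modulo $n$. Define
$\partial:\R^n\to H_N$ by $(\partial t)_i=t_i-t_{i-1}$, and let
$\square=[0,1]^n$. Then $B=\partial(\square)$ is a translate of the zonotope of
the cycle $1,2,\dots,n$. Since $g_i=p_i-p_{i-1}$, the kernel $L$ of
$\pi\partial$ consists of the vectors $(\alpha(p_1),\dots,\alpha(p_n))$ for
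affine functions $\alpha$ on $\R^2$. So $L^\perp$ is the kernel of
\[
 \Lambda:\R^n\to\R^3\,,\qquad \Lambda(h)=\sum_ih_i\,(p_i,1)\,.
\]
The coherent subdivision for $(\square,\pi\partial)$ with weight $h$ thus
consists of the faces $\square^{h'}$ with $\Lambda(h')=\Lambda(h)$. Recall that
$\square^{h'}$ and the sign vector of $h'$ determine each other.

The polygon $\conv\{p_1,\dots,p_n\}$ has at least four vertices, and its
exterior angles sum to $360^\circ$. So it has consecutive vertices $a,b,c,d$
such that the exterior angles at $b$ and $c$ sum to at most $180^\circ$. Choose
a point $q$ outside the polygon, close to the midpoint of $[b,c]$, and on no
line through two distinct points $p_i$. Let $\cG$ be the subdivision formed by
the faces $\square^{h}$ with $\Lambda(h)=(q,1)$.

Every such $h$ expresses $q$ as an affine combination of the $p_i$, so it has
both positive and negative entries. Rescaling the positive entries gives a
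vector with the same signs and coordinate sum zero, which is therefore in the
image of $\partial^*$. Hence $\square^h$ is the full preimage in $\square$ of a
face of $B$. It follows that $\cF=\{\partial(G):G\in\cG\}$ is a $\pi$-induced
subdivision for $B$. By the choice of $q$, the points $p_i$ with $h_i\neq0$
affinely span the plane. So $L$ contains no nonzero vector parallel to
$\square^h$, and $\cF$ is fine.

Assume that $\cF$ is coherent with weight $w$. Then $\cG$ is the coherent
subdivision with weight $\partial^*w$, and $\Lambda(\partial^*w)=(r,0)$ for some
$r\in\R^2$. Thus every sign vector that occurs in $\Lambda^{-1}(q,1)$ also
occurs in $\Lambda^{-1}(r,0)$. The point $q$ is an affine combination of $a,b,c$
with signs $(-,+,+)$, and of $b,c,d$ with signs $(+,+,-)$. Hence
\[
 r \ = \ \beta(b-a)+\gamma(c-a) \ = \ \beta'(b-d)+\gamma'(c-d)
\]
with $\beta,\gamma,\beta',\gamma'>0$. Rearranging gives
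\[
 (\beta+\gamma)(b-a)+(\gamma+\beta')(c-b)+(\beta'+\gamma')(d-c) \ = \ 0\,.
\]
But by the condition on the angles, the three edge vectors lie in a closed
half-plane that contains $c-b$ in its interior. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{I:class}]
If (c) holds, then $\pi$ and $\pi_{E\setminus T}$ have the same fibers on every
generalized permutahedron. So (a) and (b) follow from Theorems~\ref{I:coherent}
and~\ref{I:function}.

Suppose that (c) fails. Lemma~\ref{lem:reduce} and Proposition~\ref{prop:cycle}
show that (a) fails and prove the last claim. To see that (b) fails, recall that
$K$ is spanned by its nonzero vectors of minimal support. If such a vector $v$
has support $N$ with $|N|\ge3$, then $K_N=\R v$ and $\Sigma_\pi(\Delta_N)$ is a
segment parallel to $v$. Otherwise $K$ is spanned by roots, so
$K=H_{T_1}\oplus\dots\oplus H_{T_m}$ for disjoint sets $T_l$ of size at least
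two, and $m\ge2$. Say $1,2\in T_1$ and $3,4\in T_2$. Then the fiber polytope of
the square $[e_1,e_3]+[e_2,e_4]$ is a segment parallel to $e_1-e_2-e_3+e_4$. In
neither case is the segment parallel to a root.
\end{proof}

For a nonconstant vector $c\in\R^E$, viewed as a linear function, we have
$\dim K=|E|-2$. This gives the following.

\begin{cor}
Let $|E|\ge4$ and let $c\in\R^E$ be nonconstant. All $c$-monotone paths on all
generalized permutahedra in $\R^E$ are coherent if and only if all but one of
the entries of $c$ are equal.
\end{cor}

In contrast, all monotone paths in a direction $e_X$ are coherent on matroid
base polytopes, and for $|X|=2$ also on the
permutahedron~\cite[Section~8]{BlackSanyal}.

\section{Flag Matroids}\label{sec:flag}

A sequence $\cM=(M_1,\dots,M_m)$ of matroids on $E$ is a \Def{flag matroid} if
each $M_i$ is a quotient of $M_{i+1}$, that is, if $r_{i+1}-r_i$ is a monotone
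set function; see~\cite{BGW}. The greedy algorithm then shows that for generic
$w$ the $w$-maximal bases are nested. If the ranks are consecutive and
\begin{equation}\label{eqn:higgs}
 r_i(A) \ = \ \min\bigl(r_m(A),\ r_1(A)+k_i-k_1\bigr)
 \qquad\text{for all $i$ and $A$,}
\end{equation}
then $\cM$ is the sequence of \Def{Higgs lifts} from $M_1$ to
$M_m$~\cite{Higgs}. Every matroid quotient gives such a flag matroid. The
underlying flag matroid of $M_m$ is the case $k_1=0$.

\begin{proof}[Proof of Theorem~\ref{I:flag}]
Let $P=P(\cM)$ and let $h_i$ be the support function of $B_{r_i}$. For every
$w$, the function $t\mapsto\max_{P_t}\inner{w}{\cdot}$ is the least concave
majorant of the points $(k_i,h_i(w))$.

Assume that $r_i(A)$ is concave in $k_i$ for every $A$. By (B2), $h_i(w)$ is a
multiple of $k_i$ plus a nonnegative combination of values $r_i(A)$, with
coefficients independent of $i$. So $h_i(w)$ is concave in $k_i$ as well, and
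the majorant interpolates linearly between consecutive points. Integrating shows
that $\Sigma_\one(P)=\sum_i\lambda_iB_{r_i}$ with all $\lambda_i>0$. This is
normally equivalent to $\Delta(\cM)$.

Conversely, assume normal equivalence. Let $w$ be generic, with maximal bases
$I_1\subset\dots\subset I_m$, and put $w'=e_{I_1}+\dots+e_{I_m}$. Then $I_i$ is
the unique $w'$-maximal set of size $k_i$. So $w$ and $w'$ select the same
vertex of $\Delta(\cM)$, and hence they define the same coherent subdivision for
$(P,\one)$. The slopes
\[
 \frac{h_{i+1}(w')-h_i(w')}{k_{i+1}-k_i} \ = \ m-i
\]
are strictly decreasing, so this subdivision is the path
$e_{I_1},\dots,e_{I_m}$. Thus $e_{I_i}$ maximizes $w$ on $P_{k_i}$, which shows
that $h_i(w)$ is concave in $k_i$. By continuity this also holds for $w=e_A$,
where $h_i(w)=r_i(A)$.

Now let the ranks be consecutive. Then $r_{i+1}(A)-r_i(A)\in\{0,1\}$, and
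concavity means that the increments $1$ come first. This is
exactly~\eqref{eqn:higgs}. In that case define $f$ on $E\sqcup\{s\}$ by
\[
 f(A)=r_m(A) \qquad\text{and}\qquad f(A\cup s)=r_1(A)+k_m-k_1
 \qquad (A\subseteq E)\,.
\]
This function is submodular because $r_m-r_1$ is monotone. The coordinate $z_s$
ranges over $[0,k_m-k_1]$ on $B_f$, and by Lemma~\ref{lem:fiber} the fiber over
$k_m-k_i$ is $B_{r_i}$. Since $B_f$ has integral vertices,
$B_f=\{(x,k_m-x(E)):x\in P\}$. Hence $(P,\one)$ is all-coherent by
Theorem~\ref{I:coherent}.
\end{proof}

\begin{example}
Truncations $r_i(A)=\min(r_m(A),k_i)$ are concave in $k_i$, which recovers
\cite[Theorem~5.3]{BlackSanyal}. Concavity already fails on $E=\{1,2\}$. Let
$M_1,M_2,M_3$ have the unique bases $\emptyset$, $\{1\}$, and $\{1,2\}$. The
ranks of $A=\{2\}$ are $0,0,1$. Here $\Delta(\cM)$ is a point, whereas $P(\cM)$
is a triangle and its monotone path polytope is a segment.
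\end{example}

\end{document}
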